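# Cyclic versus mixed homology without spectral decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krähmer and Madden compare the mixed and cyclic homology of a duchain complex by two short exact sequences. We derive these sequences in about a page, with no harmonic decomposition and no quasi-isomorphisms. A correction is necessary: their theorem is false as stated, and we give a six-dimensional counterexample. Once two terms are formed modulo the image of $bB+Bb$, the sequences hold even without their "skyscraper" hypothesis. We determine exactly when the corrected sequences agree with the stated ones; this includes all cyclic complexes. We also give a version that keeps the original hypotheses and both of the original homologies.

## 1. Introduction

### Setting

Let $R$ be a ring with centre $k$. A *duchain complex* [DK], called a mixed complex in [KM], is a nonnegatively graded $R$-module $\Omega$ with $R$-linear maps $b,d$ of degrees $-1,+1$ such that $b^2=d^2=0$. The operator $\xi=bd+db$ commutes with $b$ and $d$. We let $k[x]$ act on $\Omega$ by $x\mapsto\xi$.

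For a graded module $M$, put $T_nM=M_n\oplus M_{n-2}\oplus\cdots$. If $(M,b,\partial)$ is a duchain complex with $b\partial+\partial b=0$, then $TM$ is a chain complex with differential
$$(b+\partial)(y_n,y_{n-2},\dots)=(by_n+\partial y_{n-2},\ by_{n-2}+\partial y_{n-4},\ \dots).$$
For an arbitrary duchain complex, the *mixed homology* $\mathsf H(M,b,\partial)$ is the homology of $T\big(M/(b\partial+\partial b)M\big)$ [KM, Definition 1]. We write $H(M,b)$ for ordinary homology. The word "acyclic" always refers to $b$.

Throughout, fix polynomials $c_m\in k[x]$ whose constant terms $\beta_m$ are units, and put $c_m=1$ for $m<0$. Define
$$B=c_md\ \text{ on }\Omega_m,\qquad \upsilon=bB+Bb.$$
For $c_m=\sum_{i=0}^m(1-x)^i$, the map $B$ is Connes' operator and $\mathsf H(\Omega,b,B)$ is cyclic homology. With this choice, $\Omega$ is called *cyclic* if $\upsilon=0$.

The operator $\upsilon$ also commutes with $b$ and $d$, by (4) below. So there are quotient duchain complexes
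$$\hat\Omega=\Omega/\xi\Omega,\qquad \bar\Omega=\Omega/\upsilon\Omega,\qquad \tilde\Omega=\Omega/(\xi\Omega+\upsilon\Omega).$$
The definition of mixed homology gives the following dictionary, as in [KM].

| Module | Complex computing it |
|---|---|
| $\mathsf H(\Omega,b,d)$ | $(T\hat\Omega,\ b+d)$ |
| $\mathsf H(\Omega,b,B)$ | $(T\bar\Omega,\ b+B)$ |
| $\mathsf H(\bar\Omega,b,d)$ | $(T\tilde\Omega,\ b+d)$ |
| $\mathsf H(\hat\Omega,b,B)$ | $(T\tilde\Omega,\ b+B)$ |

Let $\pi_n:\mathsf H_n(\hat\Omega,b,B)\to\mathsf H_n(\hat\Omega/b\hat\Omega,0,B)$ be the canonical map.

### Previous work

Krähmer and Madden call $(\Omega,b,B)$ a *homological skyscraper* if $\upsilon\Omega$ is acyclic. Under this hypothesis, their main theorem [KM, Theorem 1] asserts that there are canonical short exact sequences
$$0\to\ker\pi_n\to\mathsf H_n(\Omega,b,d)\to\mathsf H_n(\hat\Omega,b,B)/\ker\pi_n\to0,\tag{1}$$
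$$0\to\mathsf H_n(\Omega,b,B)\to\mathsf H_n(\hat\Omega,b,B)\to\mathsf H_{n-1}(\xi\Omega,b,B)\to0.\tag{2}$$

Their argument first replaces $\Omega$ by $\bar\Omega$. It then constructs spectral projectors giving $\bar\Omega=\ker\xi^2\oplus\operatorname{im}\xi^2$, which extends the harmonic decomposition of Cuntz and Quillen [CQ]. Sequence (2) is computed on $\ker\xi^2$ and transported back by quasi-isomorphisms. Sequence (1) comes from comparing two long exact sequences.

Harmonic decomposition is also the tool in the related comparison theorems of Ginzburg and Schedler [GS]. For a recent treatment of the operator identities in the case of Connes' polynomials, see Getzler [G]. I know of no other proof of (1) and (2), and of no earlier correction.

### What is new

**The statement above is false as it stands.** Both sequences fail for a six-dimensional skyscraper over $\mathbb Q$ with Connes' polynomials, whatever maps one uses (Example 1). The error lies in the passage from $\Omega$ to $\bar\Omega$. We prove the following corrected form, which differs by two bars and needs no skyscraper hypothesis.

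**Theorem 1.** *For every duchain complex $\Omega$ and every $n\ge0$, there are natural short exact sequences of $R$-modules*
$$0\to\ker\pi_n\to\mathsf H_n(\bar\Omega,b,d)\to\mathsf H_n(\hat\Omega,b,B)/\ker\pi_n\to0,\tag{1$'$}$$
$$0\to\mathsf H_n(\Omega,b,B)\to\mathsf H_n(\hat\Omega,b,B)\xrightarrow{\ \delta\ }\mathsf H_{n-1}(\xi\bar\Omega,b,B)\to0.\tag{2$'$}$$
*The maps in $(2')$ are the map induced by the quotient and the connecting map.*

The main contribution is the proof in Section 2. It replaces Propositions 1–2, Lemmas 3–7 and Corollary 2 of [KM]. All of the spectral theory gives way to one observation: *every $b$-cycle in $\xi\bar\Omega$ has the form $bdz$.*

The remaining sections settle the relation to the original statement. They are not needed for Theorem 1. Sequences (1) and (2) are obtained from $(1')$ and $(2')$ by identifying terms along the maps
$$\alpha:\mathsf H(\Omega,b,d)\to\mathsf H(\bar\Omega,b,d),\qquad \rho:\mathsf H(\xi\Omega,b,B)\to\mathsf H(\xi\bar\Omega,b,B)$$
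induced by $\Omega\to\bar\Omega$. In [KM], the first identification is Lemma 2 and the second is implicit.

**Proposition 2.** *The maps $\alpha$ and $\rho$ are both isomorphisms if and only if $\upsilon\Omega\subseteq\xi\Omega$ and $\upsilon\Omega/\xi\upsilon\Omega$ is acyclic. In that case (1) and (2) hold verbatim. The conditions are satisfied whenever $\upsilon\Omega=\upsilon^2\Omega$, in particular if $\upsilon=0$ or if $\Omega=\ker\upsilon\oplus\operatorname{im}\upsilon$.*

Finally, the original hypotheses do suffice to compare $\mathsf H(\Omega,b,d)$ itself with $\mathsf H(\Omega,b,B)$, provided the auxiliary terms are adjusted.

**Theorem 3.** *Suppose that $(\Omega,b,B)$ is a homological skyscraper. There is a natural submodule $X_n\subseteq\mathsf H_n(\hat\Omega,b,B)$ such that, with $A_n=X_n\cap\ker\pi_n$, there are natural short exact sequences*
$$0\to A_n\to\mathsf H_n(\Omega,b,d)\to X_n/A_n\to0,$$
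$$0\to\mathsf H_n(\Omega,b,B)\to X_n\to\bigoplus_{i\ge0}H_{n-1-2i}(\xi\Omega,b)\to0.$$

Three ingredients are taken from [KM]: identity (3) below (their Proposition 1), the use of chains with entries in $\operatorname{im}d$ (their Lemma 6), and the rescaling $\Phi_n$ (their Lemma 7). We prove everything we use, apart from the long exact homology sequence and elementary module theory.

## 2. Proof of Theorem 1

On $\Omega_m$ we have $\upsilon=c_m\,bd+c_{m-1}\,db$. Subtracting $c_{m-1}\xi$ gives
$$\upsilon-c_{m-1}\xi=bd\,(c_m-c_{m-1}).\tag{3}$$
Using $b^2=d^2=0$, we also get, on $\Omega_m$,
$$\upsilon d=d\upsilon=c_m\,dbd=B\xi,\qquad \upsilon b=b\upsilon=c_{m-1}\,bdb=c_{m-1}b\xi.\tag{4}$$

### The sequence $(2')$

Work in $\bar\Omega$, where $\upsilon=0$. Consider the short exact sequence of complexes
$$0\to T(\xi\bar\Omega)\to T\bar\Omega\to T\tilde\Omega\to0$$
with differential $b+B$. Its long exact sequence breaks into the sequences $(2')$ once we show that every cycle of $T(\xi\bar\Omega)$ bounds in $T\bar\Omega$.

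By (4), $B$ vanishes on $\xi\bar\Omega$. A cycle of $T(\xi\bar\Omega)$ is therefore a tuple of elements $y_m\in\xi\bar\Omega_m$ with $by_m=0$. For each of them,
$$\xi y_m=bdy_m\in bd\bar\Omega,\qquad\text{and}\qquad c_{m-1}y_m\in bd\bar\Omega\ \text{ by (3)}.$$
The polynomials $x$ and $c_{m-1}$ generate the unit ideal of $k[x]$, and $bd\bar\Omega$ is a $k[x]$-submodule. Hence $y_m=bdz_m$ for some $z_m\in\bar\Omega_m$. Since $Bd=0$,
$$(y_n,y_{n-2},\dots)=(b+B)(dz_n,dz_{n-2},\dots).$$
This proves $(2')$.

### The sequence $(1')$

Work in $\tilde\Omega$, where $db=-bd$ and $B=\beta_md$ in degree $m$. For $\partial\in\{d,B\}$, let $Z^\partial$ and $D^\partial$ be the cycles and boundaries of $b+\partial$ in $T_n\tilde\Omega$. Put $J=T_n(b\tilde\Omega)$. The formula for the differential shows that
$$P:=Z^\partial\cap J=\{y\in J:\ dy_{n-2}=dy_{n-4}=\dots=0\},$$
$$Q:=D^\partial+J=T_n(b\tilde\Omega+d\tilde\Omega).$$
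Thus $P$ and $Q$ do not depend on $\partial$, and both are preserved when the entries of a tuple are multiplied by units of $k$.

Since $D^\partial\subseteq Z^\partial$, we have $Z^\partial\cap Q=D^\partial+P$. This gives the exact sequence
$$0\to\frac{P}{P\cap D^\partial}\to\frac{Z^\partial}{D^\partial}\to\frac{Z^\partial}{Z^\partial\cap Q}\to0.\tag{5}$$
For $\partial=d$, the middle term is $\mathsf H_n(\bar\Omega,b,d)$. For $\partial=B$, the end terms are $\ker\pi_n$ and $\mathsf H_n(\hat\Omega,b,B)/\ker\pi_n$. Indeed, (3) gives $\hat\Omega/b\hat\Omega=\tilde\Omega/b\tilde\Omega$, so $\pi_n$ kills the class of a cycle exactly when that cycle lies in $Q$.

It remains to identify the end terms for $d$ with those for $B$. Let $\Phi_j$ multiply the successive entries of a tuple, of any total degree, by
$$1,\quad\beta_{j-2}^{-1},\quad(\beta_{j-2}\beta_{j-4})^{-1},\quad\dots.$$
Comparing entries gives $(b+B)\Phi_j=\Phi_j(b+d)$ on $T_j\tilde\Omega$. Taking $j=n$ and $j=n+1$, we obtain
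$$\Phi_nZ^d=Z^B,\qquad\Phi_{n+1}D^d=D^B.$$
Both rescalings preserve $P$ and $Q$. So $\Phi_{n+1}$ identifies the left terms of (5), and $\Phi_n$ identifies the right terms. This proves $(1')$. All maps in the two sequences are $R$-linear and natural in $\Omega$. ∎

### Complement: the last term

Since $B$ vanishes on $\xi\bar\Omega$,
$$\mathsf H_n(\xi\bar\Omega,b,B)=\bigoplus_{i\ge0}H_{n-2i}(\xi\bar\Omega,b).\tag{6}$$
Moreover, $H_m(\xi\bar\Omega,b)$ is isomorphic to $K_m:=\ker\xi\cap\xi\bar\Omega_m$.

To see this, let $C$ be the module of $b$-cycles in $\xi\bar\Omega_m$. If $y\in K_m$, then $by$ is killed by $\xi$ and, by (4), by $c_{m-1}$. Hence $by=0$, and $K_m\subseteq C$. Next, $c_m\xi C=bBC=0$, so the Chinese remainder theorem gives $C=K_m\oplus\xi C$, with $\xi C=C\cap\ker c_m$. The submodule $\xi C=bdC$ consists of boundaries of $\xi\bar\Omega$. It contains all such boundaries, since $c_m$ kills them by (4). This proves the claim.

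For a cyclic complex of $\mathbb Q$-vector spaces, splitting $(1')$ and $(2')$ now gives [KM, Corollary 1] unchanged:
$$\mathsf H_n(\Omega,b,d)\cong\mathsf H_n(\Omega,b,B)\oplus\bigoplus_{i\ge0}(\ker\xi\cap\operatorname{im}\xi)_{n-1-2i}.$$

## 3. Why the correction is necessary

We use the following standard fact.

**(F)** *If $b\partial+\partial b=0$ on a duchain complex $N$, then $(TN,b+\partial)$ is exact if and only if $N$ is acyclic.*

Indeed, dropping the first entry is a surjective chain map $T_nN\to T_{n-2}N$ with kernel $(N,b)$. If $TN$ is exact, the long exact sequence shows that $N$ is acyclic. If $N$ is acyclic, it gives $H_n(TN)\cong H_{n-2}(TN)$ for all $n$, and these modules vanish in negative degrees.

In both examples $R=\mathbb Q$, the letters form a basis of $\Omega$, and all values of $b$ and $d$ not shown are zero.

**Example 1: both (1) and (2) fail.** Let $w,t,p,q,r,s$ have degrees $1,2,1,0,1,0$, with
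$$w\xleftarrow{\ b\ }t\xleftarrow{\ d\ }p\xrightarrow{\ b\ }q\xrightarrow{\ d\ }r\xrightarrow{\ b\ }s.$$
Take Connes' polynomials, so that $c_0=1$ and $c_1=2-x$. The nonzero values of $\xi$, $B$ and $\upsilon$ on the basis are
$$\xi p=w+r,\quad\xi q=s;\qquad Bp=2t,\quad Bq=r;\qquad\upsilon p=2w+r,\quad\upsilon q=s.$$
The complexes $\Omega$, $\xi\Omega=\langle w+r,s\rangle$ and $\upsilon\Omega=\langle2w+r,s\rangle$ are acyclic. In particular, all hypotheses of [KM, Theorem 1] hold. The quotients $\hat\Omega$ and $\bar\Omega$ are then acyclic too, and $\upsilon\xi\Omega=0$. By (F),
$$\mathsf H(\Omega,b,d)=\mathsf H(\Omega,b,B)=\mathsf H(\xi\Omega,b,B)=0.$$
Either of (1) and (2) would therefore force $\mathsf H_2(\hat\Omega,b,B)=0$.

However, $\tilde\Omega=\Omega/\langle w,r,s\rangle$. In degrees $3,2,1$, the complex $(T\tilde\Omega,b+B)$ is
$$\langle p\rangle\xrightarrow{\ p\,\mapsto\,(2t,\,q)\ }\langle t\rangle\oplus\langle q\rangle\xrightarrow{\ 0\ }\langle p\rangle.$$
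Hence $\mathsf H_2(\hat\Omega,b,B)\cong\mathbb Q$.

The step that fails is [KM, Lemma 1], which says that $\xi\Omega\cap\upsilon\Omega$ is acyclic. Here this intersection is $\langle s\rangle$. The cycle $s$ bounds in each of the two subcomplexes, but not in their intersection.

**Example 2: (2) can fail even when $\alpha$ is an isomorphism.** Take all $c_m=1$, so that $B=d$ and $\upsilon=\xi$. Let $e_1,\dots,e_8$ have degrees $2,1,2,1,0,1,0,1$, with
$$e_1\xrightarrow{b}e_2\xrightarrow{d}e_3\xrightarrow{b}e_4\xleftarrow{d}e_5\xleftarrow{b}e_6\xleftarrow{d}e_7\xleftarrow{b}e_8.$$
Then $\xi\Omega=\langle e_3,e_4,e_5,e_6\rangle$ is acyclic, so $\Omega$ is a skyscraper. But $\xi^2\Omega=\langle e_4\rangle$, so $e_3$ gives a nonzero class in $\mathsf H_2(\xi\Omega,b,B)$. The first two terms of (2) are the same finite-dimensional space. Thus (2) fails for $n=3$.

## 4. Proof of Proposition 2

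Put $E=\upsilon\hat\Omega$, the kernel of $\hat\Omega\to\tilde\Omega$. By (3),
$$E\subseteq bd\hat\Omega=db\hat\Omega.$$
So $b$ and $d$ vanish on $E$. As in Section 2, a tuple $(bdz_m)$ in $TE$ is the boundary of $(dz_m)$ in $(T\hat\Omega,b+d)$. The long exact sequence of $0\to TE\to T\hat\Omega\to T\tilde\Omega\to0$ therefore breaks into
$$0\to\mathsf H_n(\Omega,b,d)\xrightarrow{\ \alpha\ }\mathsf H_n(\bar\Omega,b,d)\xrightarrow{\ \varepsilon^d\ }T_{n-1}E\to0.\tag{7}$$
Thus $\alpha$ is an isomorphism in all degrees exactly when $E=0$, that is, when $\upsilon\Omega\subseteq\xi\Omega$.

Assume this inclusion. Then $\rho$ is induced by the surjection $\xi\Omega/\xi\upsilon\Omega\to\xi\Omega/\upsilon\Omega$. By (F), $\rho$ is an isomorphism exactly when the kernel $\upsilon\Omega/\xi\upsilon\Omega$ is acyclic.

Finally, $\upsilon^2=\xi\,(c_m^2\,bd+c_{m-1}^2\,db)$ on $\Omega_m$. If $\upsilon\Omega=\upsilon^2\Omega$, it follows that $\upsilon\Omega\subseteq\xi\Omega$. Applying $\upsilon$ gives $\upsilon\Omega\subseteq\xi\upsilon\Omega$, so $\upsilon\Omega/\xi\upsilon\Omega=0$. ∎

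## 5. Proof of Theorem 3

Let $I=\xi\Omega+\upsilon\Omega$, so that $I/\upsilon\Omega=\xi\bar\Omega$ and $I/\xi\Omega=E$. Since $\upsilon\Omega$ is acyclic, $H(I,b)\cong H(\xi\bar\Omega,b)$. By (3), each element $[\upsilon z]$ of $E_m$ lifts to the $b$-cycle $\upsilon z-c_{m-1}\xi z$ of $I$. The long exact sequence of $0\to\xi\Omega\to I\to E\to0$ therefore gives
$$0\to H_m(\xi\Omega,b)\to H_m(\xi\bar\Omega,b)\xrightarrow{\ \theta\ }E_m\to0.\tag{8}$$
Using (6), define
$$\varepsilon^B=(T_{n-1}\theta)\circ\delta:\ \mathsf H_n(\hat\Omega,b,B)\to T_{n-1}E,\qquad X_n=\ker\varepsilon^B.$$
The second sequence of Theorem 3 follows from $(2')$ and (8).

For the first, we compare $\varepsilon^d$ and $\varepsilon^B$ on the module $P$ of Section 2. Given $y\in P$, lift each entry $y_{m-1}$ to an element $bz_m$ with $z_m\in\Omega_m$. Then, for $m=n-1,n-3,\dots$:

- The entry of $\varepsilon^d[y]$ in $E_m$ is $[dbz_m]$.
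- The entry of $\delta[y]$ in $H_m(\xi\bar\Omega,b)$ is represented by $Bbz_m\in I$. Modulo $\upsilon\Omega$, this equals the $b$-cycle $-bBz_m\in I$. So the entry of $\varepsilon^B[y]$ in $E_m$ is $[-bBz_m]=\beta_m[dbz_m]$.

The two maps $P\to T_{n-1}E$ thus have the same kernel $P_0$. It contains $P\cap D^d$ and $P\cap D^B$. It is defined entry by entry, so it is preserved by the rescalings. Both maps are surjective: every element of $E_m$ has the form $[dbz]$, and then $d[bz]=0$ in $\tilde\Omega$.

Any class in $Z^\partial/D^\partial$ can therefore be moved into $\ker\varepsilon^\partial$ by adding an element of $P$. Hence (5) restricts to an exact sequence
$$0\to\frac{P_0}{P\cap D^\partial}\to\ker\varepsilon^\partial\to\frac{Z^\partial}{Z^\partial\cap Q}\to0.$$
For $\partial=d$, the middle term is $\mathsf H_n(\Omega,b,d)$, by (7). For $\partial=B$, the end terms are $A_n$ and $X_n/A_n$. As before, $\Phi_{n+1}$ identifies the left terms and $\Phi_n$ identifies the right terms. ∎

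In particular, over a field every homological skyscraper satisfies
$$\mathsf H_n(\Omega,b,d)\cong\mathsf H_n(\Omega,b,B)\oplus\bigoplus_{i\ge0}H_{n-1-2i}(\xi\Omega,b).$$
This is the corrected form of the splitting formula stated after [KM, Theorem 1].

## References

[CQ] J. Cuntz and D. Quillen, *Operators on noncommutative differential forms and cyclic homology*, in: Geometry, Topology, & Physics, International Press, 1995, 77–111.

[DK] W. G. Dwyer and D. M. Kan, *Normalizing the cyclic modules of Connes*, Comment. Math. Helv. 60 (1985), 582–600.

[G] E. Getzler, *The Dold–Kan theorem for paracyclic modules*, arXiv:2602.08158.

[GS] V. Ginzburg and T. Schedler, *A new construction of cyclic homology*, arXiv:1201.6635.

[KM] U. Krähmer and D. Madden, *Cyclic vs mixed homology*, arXiv:1607.01939. Statements and numbering refer to the arXiv version.
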